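# Fixed points with an unbounded inverse, and the exact smoothness threshold for linear response

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sedro's theorem on the differentiability of fixed points requires the linearised equation to be boundedly invertible on the space in which the Taylor expansion holds. We remove this requirement and find the exact trade-off between the growth of the inverse and the regularity of the forcing term. We then determine the optimal smoothness for linear response of expanding maps and hyperbolic attractors. The SRB measure depends differentiably on the parameter in every $C^{2,\omega}$ family if and only if
$$\int_0^{1/2}\frac{\omega(t)}{t\sqrt{\log(1/t)}}\,dt<\infty .$$
The same condition is necessary and sufficient for response of order $k$ in the class $C^{k+1,\omega}$. For differentiability of the invariant density of an expanding map in the uniform norm, the threshold is instead the Dini condition. In particular, linear response fails in the class $C^2$, where the optimal modulus of continuity for expanding maps is $|u|\sqrt{\log(1/|u|)}$.

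## 1. Introduction

### 1.1 Known results

Let $X_1\hookrightarrow X_0$ be Banach spaces. Let $\phi_u=F(u,\phi_u)$ be a branch of fixed points which is continuous in $X_1$. Sedro's main theorem [S, Theorem 1] assumes that
$$F(u,\phi_0+z)-F(0,\phi_0)=Pu+Qz+(|u|+\|z\|_{X_0})\,\epsilon(u,z),$$
where $\epsilon\to0$ in $X_0$ as $|u|+\|z\|_{X_1}\to0$, and that $I-Q$ is boundedly invertible on $X_0$. It concludes that $u\mapsto\phi_u\in X_0$ is differentiable at $0$. Sedro applies this to the leading eigenfunction and the Gibbs measure of a $C^{1+\alpha}$ expanding map with a $C^{1+\alpha}$ weight.

The related results are as follows.

- Sedro and Rugh [SR] extend the method to cocycles and to higher regularity. They also use a bounded inverse. Their response theorem for invariant densities needs maps of class $C^r$ with $r>2$.
- Galatolo and Sedro [GS] treat Markov operators whose resolvent is bounded on the weak space. The linear theory of Keller, Liverani and Gouëzel [KL, GL] gives differentiability from Taylor expansions with power-law remainders. Particular intermittent families without a spectral gap are treated in [BT, Ko].
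- For hyperbolic systems, smooth dependence of thermodynamic quantities and SRB measures goes back to [KKPW, C, R1]; see also [GL]. To my knowledge, all such results need at least $C^{2+\alpha}$ maps for SRB measures, and at least $C^{1+\alpha}$ data for equilibrium states.
- For $C^2$ expanding maps, the standard estimate is Keller's modulus $|u|\log(1/|u|)$ in $L^1$ [K].

### 1.2 The abstract theorem

A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Thus $\omega(t)/t$ is nonincreasing. The letter $C$ denotes constants that may change from line to line.

Let $Y\subset X$ be Banach spaces with $\|\cdot\|_X\le\|\cdot\|_Y$. Let $X^\omega\supset Y$ be the space of $f\in X$ such that
$$\|f\|_\omega=\sup_{0<t\le1}\frac1{\omega(t)}\inf_{v\in Y}\big(\|f-v\|_X+t\|v\|_Y\big)<\infty .$$

A *loss function* is a continuous nonincreasing $G:(0,1]\to[1,\infty)$ such that, for some $\beta\in(0,1)$, we have $G(s)\le C(t/s)^\beta G(t)$ whenever $s\le t$. In particular $tG(t)\to0$ as $t\to0$. A family of linear maps $R$ from $Y$ to a Banach space $W$ *has loss $G$* if, with one constant for the whole family,
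$$\|Rf\|_W\le C\,G(t)\big(\|f\|_X+t\|f\|_Y\big)\qquad(f\in Y,\ 0<t\le1).\tag{1}$$
Put
$$J(t)=G(t)\omega(t)+\int_0^t\omega\,|dG| .$$

**Theorem A.** Let $Y\subset X\subset W$ be continuous inclusions of Banach spaces, as above. For $u$ near $0$ in a normed space $\mathcal B$, let $F(u,\cdot)$ map a subset of $Y$ to $Y$ and have a fixed point $\phi_u$. Put $z_u=\phi_u-\phi_0$. Suppose there are $P\in L(\mathcal B,X^\omega)$ and $Q_u\in L(Y)$ such that, as $u\to0$:

- **(H1)** $F(u,\phi_0+z_u)-F(0,\phi_0)=Pu+Q_uz_u+(|u|+\|z_u\|_W)\epsilon_u$, where $\|\epsilon_u\|_X\to0$ and $\|\epsilon_u\|_\omega=O(1)$.
- **(H2)** $\|Q_u\|_{Y\to Y}=O(1)$ and $\|Q_u-Q_0\|_{Y\to X}\to0$.
- **(H3)** $I-Q_u$ is invertible on $Y$, and the family $R_u=(I-Q_u)^{-1}$ has loss $G$.

Then the following hold.

(a) If $\int_0^1\omega\,|dG|<\infty$, then $R_0$ has a canonical bounded extension $X^\omega\to W$. The map $u\mapsto\phi_u\in W$ is Fréchet differentiable at $0$, with derivative $R_0P$.

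(b) If in addition $\|Q_u-Q_0\|_{Y\to X}=O(|u|)$ and $\|\epsilon_u\|_X=O(\omega(|u|))$, then
$$\|\phi_u-\phi_0-R_0Pu\|_W=O\big(|u|J(|u|)\big).$$

(c) For every pair $(\omega,G)$ with $\int_0^1\omega\,|dG|=\infty$, there is an example satisfying (H1)–(H3) in which $\|z_u\|_W/|u|\to\infty$.

Sedro's theorem is the case $Y=X=W=X_0$, $Q_u=Q$, $G\equiv1$, $\omega(t)=t$ of part (a). In the applications below, $I-Q_0$ need not have a bounded inverse on $X$.

### 1.3 Sharp thresholds for response

From now on $u$ ranges over a small ball about $0$ in a finite-dimensional space, and $M$ is a smooth, closed, connected Riemannian manifold with normalised volume $m$. A family is $C^{k,\omega}$ if it is $C^k$ jointly in $(u,x)$ and its derivatives of order $k$ locally have modulus of continuity $O(\omega)$. For $\gamma\in\{\frac12,1\}$ put
$$G_\gamma(t)=\log^\gamma(e/t),\qquad I_\gamma(\omega)=\int_0^1\omega(t)\log^{\gamma-1}(e/t)\,\frac{dt}t .$$
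Let $J_\gamma$ be the function $J$ associated with $G_\gamma$. Note that $\int_0^1\omega\,|dG_\gamma|=\gamma I_\gamma(\omega)$, and that $I_1(\omega)<\infty$ is the Dini condition.

Let $T_u:M\to M$ be expanding, meaning $\|DT_u(x)^{-1}\|\le\kappa<1$. Given real potentials $g_u$, put
$$L_uf(x)=\sum_{T_uy=x}e^{g_u(y)}f(y).$$
Let $\phi_u>0$ be the leading eigenfunction, normalised by $\ell(\phi_u)=1$ for a fixed probability measure $\ell$. When $g_u=-\log|\det DT_u|$ and $\ell=m$, this is the invariant density, which we denote by $\rho_u$.

**Theorem B.** Let $T_u$ be expanding.

(a) If $T$ and $g$ are $C^{1,\omega}$ and $I_1(\omega)<\infty$, then $u\mapsto\phi_u\in C^0(M)$ is differentiable at $0$, with remainder $O(|u|J_1(|u|))$.

(b) If $T$ is $C^{2,\omega}$ and $I_{1/2}(\omega)<\infty$, then $u\mapsto\rho_u m\in\mathrm{Lip}(M)^*$ is differentiable at $0$, with remainder $O(|u|J_{1/2}(|u|))$. The derivative is the usual response series $\sum_{n\ge0}L_0^n\,\partial_u(L_u\rho_0)|_{u=0}$, which converges in $\mathrm{Lip}(M)^*$.

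(c) If $T$ is merely $C^2$, then $\|(\rho_u-\rho_0)m\|_{\mathrm{Lip}^*}=O\big(|u|\sqrt{\log(1/|u|)}\big)$.

**Theorem C.** Let $k\ge1$, $I_{1/2}(\omega)<\infty$ and $A\in C^k(M)$. Assume one of the following:

- $T_u$ is expanding and $\Lambda_u=M$;
- $T_u$ is a diffeomorphism onto its image, defined near a topologically mixing, locally maximal hyperbolic set $\Lambda_0$ of $T_0$, whose continuation is $\Lambda_u$.

Then $u\mapsto\int A\,d\mu_u$ is $C^k$ near $0$ in each of the following cases.

(a) $T$ and $g$ are $C^{k,\omega}$, and $\mu_u$ is the equilibrium state of $g_u$ on $\Lambda_u$.

(b) $T$ is $C^{k+1,\omega}$, either $T_0$ is expanding or $\Lambda_0$ is an attractor, and $\mu_u$ is the SRB measure.

The conditions on $\omega$ cannot be weakened.

**Theorem D.** Let $M=\mathbb R/\mathbb Z$, $A(x)=\cos2\pi x$ and $\mu_u=\rho_um$.

(a) If $I_{1/2}(\omega)=\infty$, there is a $C^{2,\omega}$ expanding map $T$ such that, for $T_u=T+u$, the function $u\mapsto\int A\,d\mu_u$ has unbounded difference quotients at $0$.

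(b) If $I_1(\omega)=\infty$, the same statement holds for the function $u\mapsto\rho_u(0)$.

(c) If $I_{1/2}(\omega)=\infty$ and $k\ge2$, there is a $C^{k+1,\omega}$ expanding family for which $u\mapsto\int A\,d\mu_u$ is not $k$ times differentiable at $0$.

(d) For every positive function $\delta$ with $\delta(u)\to0$ as $u\downarrow0$, there is a $C^2$ expanding map $T$ such that, for $T_u=T+u$,
$$\limsup_{u\downarrow0}\frac{\int A\,d\mu_u-\int A\,d\mu_0}{\delta(u)\,u\sqrt{\log(1/u)}}=\infty .$$

Taking $g_u=-\log T_u'$ shows that Theorems B(a) and C(a) are sharp too. The examples also lift to hyperbolic attractors (§5.4).

For instance, suppose the second derivatives of an expanding family have modulus $(\log1/t)^{-s}$. Linear response for Lipschitz observables is then guaranteed exactly when $s>\frac12$. Differentiability of the density in $C^0$ is guaranteed exactly when $s>1$.

**Sources of the methods.** Lemma 1 is a telescoping argument from real interpolation [BL]. Cutting a resolvent series at a logarithmic time is Keller's device [K]. Section 4 follows the structural stability approach of [KKPW, C, R1]. The bounded products in Section 5 are due to Salem and Zygmund [SZ]. The exponent $\frac12$ also occurs as a threshold in Gaposhkin's theory of lacunary dilated series; see [CF].

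## 2. Proof of Theorem A

In the following lemma, $W$ is any Banach space.

**Lemma 1.** Suppose $\int_0^1\omega\,|dG|<\infty$, and let $\mathcal R$ be a family of linear maps $Y\to W$ with loss $G$. Then $J(t)\to0$ as $t\to0$. Each $R\in\mathcal R$ extends linearly to $X^\omega$. For $R,R'\in\mathcal R$ and $0<t\le1$,
$$\|Rf\|_W\le C\big(G(t)\|f\|_X+J(t)\|f\|_\omega\big),\tag{2}$$
$$\|(R-R')f\|_W\le C\Big(\frac{\omega(t)}t\|R-R'\|_{Y\to W}+J(t)\Big)\|f\|_\omega .\tag{3}$$
In particular, let $R_n\to R$ in $L(Y,W)$ within $\mathcal R$, and let $f_n\to f$ in $X$ with $\sup_n\|f_n\|_\omega<\infty$. Then $R_nf_n\to Rf$ in $W$.

*Proof.* For $t<r$ we have $\omega(t)(G(t)-G(r))\le\int_0^r\omega\,|dG|$. Letting $t\to0$ and then $r\to0$ gives $G(t)\omega(t)\to0$. Hence $J(t)\to0$.

Given $f\in X^\omega$, put $c=2\|f\|_\omega$ and choose $v_t\in Y$ with
$$\|f-v_t\|_X+t\|v_t\|_Y\le c\,\omega(t).\tag{4}$$
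Let $s<t$. By continuity of $G$, there are points $t=t_0>\dots>t_n=s$ with $G(t_i)=2^iG(t)$ for $i<n$ and $G(t_n)\le2G(t_{n-1})$. Applying (1) at $t_{i+1}$ gives
$$\|R(v_{t_{i+1}}-v_{t_i})\|_W\le Cc\,G(t_i)\omega(t_i).$$
For $1\le i<n$,
$$G(t_i)\omega(t_i)=2\big(G(t_i)-G(t_{i-1})\big)\omega(t_i)\le2\int_{t_i}^{t_{i-1}}\omega\,|dG| .$$
Summing gives $\|Rv_s-Rv_t\|_W\le CcJ(t)$. So $Rf:=\lim_{t\to0}Rv_t$ exists, and
$$\|Rf-Rv_t\|_W\le CcJ(t).\tag{5}$$

If $v_t'$ satisfies (4) with any constant in place of $c$, then (1) gives $\|R(v_t-v_t')\|_W=O(G(t)\omega(t))\to0$. The limit is therefore independent of choices, and so it is linear in $f$. For $f\in Y$ we may take $v_t'=f$, so the limit extends $R$.

By (1) and (4), $\|Rv_t\|_W\le CG(t)(\|f\|_X+c\,\omega(t))$. Together with (5), this proves (2). Inequality (3) follows from (5) and $\|v_t\|_Y\le c\,\omega(t)/t$.

For the last assertion, note that $\|f\|_\omega\le\sup_n\|f_n\|_\omega$. Apply (2) to $R_n(f_n-f)$ and (3) to $(R_n-R)f$. Let $n\to\infty$ and then $t\to0$. ∎

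**Proof of (a) and (b).** The operator $R_0$ is bounded on $Y$, and $R_u-R_0=R_u(Q_u-Q_0)R_0$. So (H2) and (H3) give
$$\|R_u-R_0\|_{Y\to W}\le CG(t)\big(\|Q_u-Q_0\|_{Y\to X}+t\big).\tag{6}$$
Since $tG(t)\to0$, it follows that $R_u\to R_0$ in $L(Y,W)$.

The left side of (H1) equals $z_u$. Thus
$$(I-Q_u)z_u=Pu+(|u|+\|z_u\|_W)\epsilon_u .$$
Since $z_u\in Y$, applying the extension of $R_u$ gives
$$z_u-R_0Pu=(R_u-R_0)Pu+(|u|+\|z_u\|_W)R_u\epsilon_u .$$
By (3), the first term on the right is $o(|u|)$ in $W$. By (2), $\|R_u\epsilon_u\|_W\to0$. Absorbing the term containing $\|z_u\|_W$ gives $\|z_u\|_W=O(|u|)$, and (a) follows.

Under the hypotheses of (b), take $t=|u|$ in (2), (3) and (6). Both terms on the right are then $O(|u|J(|u|))$.

**Proof of (c).** Here $G$ is unbounded. Choose $1=t_0>t_1>\cdots$ with $G(t_n)=2^nG(1)$. Divergence of the integral gives $\sum_n2^n\omega(t_n)=\infty$. The growth condition on $G$ gives $t_n\le C2^{-(n-j)/\beta}t_j$ for $n\ge j$.

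Let $X=W=c_0$, with coordinates indexed by $n\ge0$. Let $Y$ be the subspace on which $\|f\|_Y=\sup_n|f_n|/t_n$ is finite. Put
$$Qf=\Big(\sum_{n\ge1}2^nf_n\Big)e_0 .$$
For $t_{j+1}<t\le t_j$, splitting the sum after $n=j$ gives
$$\|Qf\|_X\le C2^j\big(\|f\|_X+t_{j+1}\|f\|_Y\big).$$
Since $Q^2=0$, we have $(I-Q)^{-1}=I+Q$, and this operator has loss $G$.

Put $p=(\omega(t_n))_n$. For real $u\ne0$ put $p^u=(\min\{\omega(t_n),t_n/|u|\})_n\in Y$. Then $p^u\to p$ in $X$. Truncating to the indices with $t_n\ge t$ shows that $\|p\|_\omega,\|p^u\|_\omega\le2$.

Let $F(u,\phi)=Q\phi+up^u$ for $u\neq0$, and $F(0,\phi)=Q\phi$. Then (H1)–(H3) hold with $Pu=up$ and $Q_u=Q$. The fixed points are $\phi_0=0$ and $\phi_u=u(I+Q)p^u$. The zeroth coordinate of $\phi_u/u$ is at least $\sum_{n\ge1}2^np^u_n$, which tends to infinity. ∎

### Two facts used in the applications

First, let $X=C^0$ and $Y=\mathrm{Lip}$ on a compact metric space. Then $C^\omega$, the space of functions with modulus $O(\omega)$, embeds continuously in $X^\omega$. Indeed, suppose $|f(x)-f(y)|\le\omega(d(x,y))$, and put
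$$v_t(x)=\inf_y\Big(f(y)+\frac{\omega(t)}t\,d(x,y)\Big).$$
This function is $\omega(t)/t$-Lipschitz. It satisfies $0\le f-v_t\le\omega(t)$, because $\omega(s)\le\omega(t)(1+s/t)$.

Second, suppose that for some $\tau\in(0,1)$ a family of operators satisfies
$$\|Rf\|_W\le C\big(N^\gamma\|f\|_X+\tau^N\|f\|_Y\big)\qquad\text{for all integers }N\ge1.\tag{7}$$
Then it has loss $G_\gamma$, as one sees by taking $N=\lceil\log(e/t)/\log(1/\tau)\rceil$.

## 3. Proof of Theorem B

Let $X=C^0(M)$ and $Y=\mathrm{Lip}(M)$. We use the Ruelle–Perron–Frobenius theorem [R2, Ba], with constants that are uniform for small $u$ by [KL]. For $C^1$ families $T$ and $g$, it gives $\lambda_u>0$ and probability measures $\nu_u$ such that
$$L_u\phi_u=\lambda_u\phi_u,\qquad L_u^*\nu_u=\lambda_u\nu_u,\qquad \phi_u\ge C^{-1},\qquad\|\phi_u\|_Y\le C,$$
and, for some $\tau<1$,
$$\Big\|\lambda_u^{-n}L_u^nf-\frac{\nu_u(f)}{\nu_u(\phi_u)}\phi_u\Big\|_Y\le C\tau^n\|f\|_Y .\tag{8}$$
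Positivity gives $\|\lambda_u^{-n}L_u^n\|_{X\to X}\le C$. The inverse branches and the weights are Lipschitz in $u$, so $\|L_u-L_0\|_{Y\to X}=O(|u|)$.

**Lemma 2.** Let $T$ and $g$ be $C^{1,\omega}$, for any modulus $\omega$, and put $b_u=(L_u-L_0)\phi_0$. Then the pointwise derivative $\dot b=\partial_ub_u|_{u=0}$ exists and has components in $C^\omega$. Moreover
$$\|b_u\|_\omega=O(|u|),\qquad\|b_u-\dot b\,u\|_X=O\big(|u|\omega(|u|)\big).$$

*Proof.* By (8), $\phi_0$ is a limit in $Y$ of $C^1$ functions, so it is $C^1$. Put $\xi=d\log\phi_0$. Differentiating the eigenvalue equation gives
$$\xi(x)=\sum_{T_0y=x}p(y)\,\big(\xi(y)+dg_0(y)\big)\circ DT_0(y)^{-1},\qquad p(y)=\frac{e^{g_0(y)}\phi_0(y)}{\lambda_0\phi_0(T_0y)}.$$
The function $p$ is positive and Lipschitz, and $\sum_{T_0y=x}p(y)=1$.

For small $t$, let $\Omega(t)=\sup_{d(x,x')\le t}|\xi(x)-\xi(x')|$, where covectors are compared by parallel transport. The preimages of two such points can be paired at distance at most $t$. The formula for $\xi$ therefore gives $\Omega(t)\le\kappa\Omega(t)+C\omega(t)$. Hence $\phi_0\in C^{1,\omega}$.

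The local inverse branches of $T_u$ are jointly $C^{1,\omega}$, so $\Psi(u,x)=L_u\phi_0(x)$ is $C^{1,\omega}$. Both estimates now follow from $b_u=\int_0^1\partial_u\Psi(su,\cdot)\,u\,ds$. ∎

**Proof of (a).** Take $W=X$. Following [S], let $F(u,\phi)=L_u\phi/\ell(L_u\phi)$ for positive $\phi\in Y$. Put
$$\Pi_uf=f-\ell(f)\phi_u,\qquad Q_u=\lambda_u^{-1}\Pi_uL_u,\qquad Pu=\lambda_0^{-1}\Pi_0(\dot b\,u).$$
Since $\Pi_u\phi_u=0$, we have $Q_u^n=\lambda_u^{-n}\Pi_uL_u^n$ for $n\ge1$. Hence
$$\|Q_u^n\|_{Y\to Y}\le C\tau^n,\qquad\|Q_u^n\|_{X\to X}\le C.$$
So $R_u=\sum_{n\ge0}Q_u^n$ satisfies (7) with $\gamma=1$. This is (H3) with $G=G_1$.

From $Q_u\phi_u=0$, $L_u\phi_0=b_u+\lambda_0\phi_0$ and $\Pi_u\phi_0=-z_u$, we obtain
$$(I-Q_u)z_u=\lambda_u^{-1}\Pi_ub_u+(1-\lambda_0/\lambda_u)z_u .\tag{9}$$
Also $(\lambda_u-\lambda_0)\nu_u(\phi_0)=\nu_u(b_u)$, so $\lambda_u-\lambda_0=O(|u|)$. Since $z_u$ is bounded in $Y$, the right side of (9) is $O(|u|)$ in $X^\omega$. Lemma 1 then gives $\|z_u\|_X=O(|u|)$.

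It follows that $\|\Pi_u-\Pi_0\|_{X\to X}=O(|u|)$ and $\|Q_u-Q_0\|_{Y\to X}=O(|u|)$. By Lemma 2, the right side of (9) differs from $Pu$ by a term that is $O(|u|\omega(|u|))$ in $X$ and $O(|u|)$ in $X^\omega$. This verifies (H1), (H2) and the additional hypotheses of Theorem A(b). ∎

**Proof of (b) and (c).** Let $T$ be $C^2$ and $g_u=-\log|\det DT_u|$. Then $\lambda_u=1$ and $\nu_u=m$. Write $\mu_u=\rho_um$. Put $W_1=X$ and $W_{1/2}=Y^*$, identifying a function $f$ with the measure $fm$.

This time take $F(u,\phi)=L_u\phi$ and $Q_uf=L_u(f-m(f))$. Then $Q_u^nf=L_u^n(f-m(f))$ for $n\ge1$, and $\|Q_u-Q_0\|_{Y\to X}=O(|u|)$. As before, $R_u=\sum_{n\geq 0}Q_u^n$ satisfies (7) with $\gamma=1$ and $W=W_1$.

The estimate improves in $W_{1/2}$. Let $A\in Y$ and $\bar A=A-\mu_u(A)$. By (8),
$$\Big|\int\bar A\cdot\bar A\circ T_u^n\,d\mu_u\Big|\le C\tau^n\|A\|_Y^2 .$$
Since $m\le C\mu_u$, expanding the square gives
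$$\Big\|\sum_{n<N}\bar A\circ T_u^n\Big\|_{L^2(m)}\le C\sqrt N\,\|A\|_Y .$$
So for $m(f)=0$ the Cauchy–Schwarz inequality gives
$$\Big|\int A\sum_{n<N}L_u^nf\,dm\Big|=\Big|\int f\sum_{n<N}\bar A\circ T_u^n\,dm\Big|\le C\sqrt N\,\|A\|_Y\|f\|_X .$$
The terms with $n\ge N$ contribute at most $C\tau^N\|A\|_Y\|f\|_Y$, and $R_u1=1$. This proves (7) with $\gamma=\frac12$ and $W=W_{1/2}$.

Using (6), we have shown the following for every $C^2$ family and $\gamma\in\{\frac12,1\}$:
$$\|R_uf\|_{W_\gamma}\le CG_\gamma(t)\big(\|f\|_X+t\|f\|_Y\big),\qquad\|R_u-R_0\|_{Y\to W_\gamma}\le C|u|\,G_\gamma(|u|).\tag{10}$$
Moreover $(I-Q_u)(\rho_u-\rho_0)=b_u$, that is,
$$\rho_u-\rho_0=R_u(L_u-L_0)\rho_0 .\tag{11}$$

Since $\|b_u\|_X=O(|u|)$ and $\|b_u\|_Y=O(1)$, taking $t=|u|$ in (10) proves (c).

If $T$ is $C^{2,\omega}$, Lemma 2 gives (H1) with $Pu=\dot b\,u$, together with the rate required in Theorem A(b). This proves the differentiability and the remainder estimate in (b).

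Finally, the partial sums $\sum_{n<N}Q_0^n$ satisfy (7) uniformly, by the same argument, and converge to $R_0$ in $L(Y,W_{1/2})$. Each is bounded on $X$, so its extension in Lemma 1 is given by the same finite sum. Since $m(\dot b\,u)=0$, Lemma 1 gives the convergence of the response series. ∎

## 4. Proof of Theorem C

### 4.1 Classical facts

**Coding** [Bo, R3, KH, Sh]. There is a mixing two-sided subshift of finite type $(\Sigma,\sigma)$ and a Markov coding $\pi_0:\Sigma\to\Lambda_0$. For an expanding map we use the natural extension of the one-sided coding. Composing with the structural stability conjugacies gives continuous maps $\pi_u:\Sigma\to\Lambda_u$ such that
$$\pi_u\circ\sigma=T_u\circ\pi_u,\qquad\pi_u\to\pi_0\ \text{uniformly as }u\to0.\tag{12}$$
Let $\mathfrak m_\psi$ denote the Gibbs measure of a Hölder potential $\psi$ on $\Sigma$. The equilibrium state of a Hölder function $g$ on $\Lambda_u$ is $(\pi_u)_*\mathfrak m_{g\circ\pi_u}$. For $C^2$ expanding maps and attractors, the SRB measure is the equilibrium state of $-\log|\det DT_u|_{E^+}|$, where $E^+$ is the unstable bundle.

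**Gibbs measures** [R3, Chapter 5; PP]. For $0<\theta<1$ let $d_\theta(x,y)=\theta^{\min\{|n|:\,x_n\ne y_n\}}$, and let $Y=\mathrm{Lip}(\Sigma,d_\theta)$. The map $\psi\mapsto\mathfrak m_\psi$ is real analytic from $Y$ to $Y^*$. Its derivative $R_\psi:Y\to Y^*$ is given by
$$(R_\psi f)(a)=\sum_{n\in\mathbb Z}\mathrm{Cov}_{\mathfrak m_\psi}(a\circ\sigma^n,f).$$
The $n$-th term is at most $C\tau^{|n|}\|a\|_Y\|f\|_Y$ in absolute value, where $C$ and $\tau<1$ are locally uniform in $\psi$.

Put $X=C^0(\Sigma)$ and $W=Y^*$. As in Section 3, Cauchy–Schwarz bounds the sum over $|n|<N$ by $C\sqrt N\|a\|_Y\|f\|_X$. So, locally in $\psi$, the family $R_\psi$ satisfies (7) with $\gamma=\frac12$, and Lemma 1 applies to it.

### 4.2 Regularity of the coding

Assume that $T$ is $C^{k,\omega}$. Embed $M$ in some $\mathbb R^q$. Extend $T_u$, $g_u$ and $A$ by composing them with the nearest-point retraction onto $M$. Put $B_u=DT_u\circ\pi_u$.

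Along $\pi_0$, the space $\mathbb R^q$ splits continuously into the unstable space, the stable space, and the normal space to $M$. The last is annihilated by $B_0$. For bounded $(b_n)_{n\in\mathbb Z}$, the equation $v_{n+1}-B_0(\sigma^nx)v_n=b_n$ therefore has a unique bounded solution. It is a geometric series over the future in the unstable component, and over the past in the other two. This gives:

- (i) The operator $v\mapsto v\circ\sigma-B_0v$ is invertible on $C^0(\Sigma,\mathbb R^q)$.
- (ii) There is $K$ such that $\sup_n|v_n|\le K\sup_n|v_{n+1}-B_0(\sigma^nx)v_n|$ for every $x$ and every bounded sequence $(v_n)$.

The next lemma uses only (12), (i), (ii) and the smoothness of $T$.

**Lemma 3.** Near $u=0$, the map $u\mapsto\pi_u\in C^0(\Sigma,\mathbb R^q)$ is $C^k$. For some $\theta<1$, its derivatives $\partial^\alpha\pi_u$ are uniformly bounded in $\mathrm{Lip}(\Sigma,d_\theta)$ when $|\alpha|<k$, and in $C^\omega(\Sigma,d_\theta)$ when $|\alpha|=k$.

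*Proof.* The map $(u,\pi)\mapsto\pi\circ\sigma-T_u\circ\pi$ is $C^k$ for the uniform norm. The first claim follows from (i), (12) and the implicit function theorem, including its uniqueness statement.

Apply (ii) to $\tilde v_n=\theta^{|n|}v_n$, using
$$\tilde v_{n+1}-\theta^{|n+1|-|n|}B_u(\sigma^nx)\tilde v_n=\theta^{|n+1|}\big(v_{n+1}-B_u(\sigma^nx)v_n\big).$$
Fix $\theta\in(\frac12,1)$ close enough to $1$ that $|\theta^{\pm1}B_u-B_0|\le1/(2K)$ for all small $u$. Then every bounded sequence satisfies
$$\sup_n\theta^{|n|}|v_n|\le4K\sup_n\theta^{|n|}\big|v_{n+1}-B_u(\sigma^nx)v_n\big|.\tag{13}$$
Write $d=d_\theta$, and note that $d(\sigma^nx,\sigma^ny)\le\theta^{-|n|}d(x,y)$.

*The case $\alpha=0$.* Let $v_n=\pi_u(\sigma^ny)-\pi_u(\sigma^nx)$. We claim that
$$|v_{n+1}-B_u(\sigma^nx)v_n|\le\frac{|v_n|}{8K}+C\,d(\sigma^nx,\sigma^ny).$$
The maps $\pi_u$ are equicontinuous for $u$ in a compact ball. So when $d(\sigma^nx,\sigma^ny)$ is below a fixed threshold, the first term suffices, by uniform continuity of $DT$. Above the threshold the second term suffices, since the left side is bounded. Substituting into (13) and absorbing the first term gives $|v_0|\le Cd(x,y)$.

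*The case $1\le|\alpha|\le k$.* We use induction on $|\alpha|$. Differentiating (12) gives
$$(\partial^\alpha\pi_u)\circ\sigma=B_u\,\partial^\alpha\pi_u+b_{\alpha,u}.$$
Here $b_{\alpha,u}$ is a polynomial in the lower-order derivatives of $\pi_u$ and in the derivatives of $T$ of order at most $|\alpha|$, evaluated at $(u,\pi_u)$.

Let $\omega_\alpha(t)=t$ if $|\alpha|<k$, and $\omega_\alpha=\omega$ if $|\alpha|=k$. By induction, $B_u$ and $b_{\alpha,u}$ are bounded in $C^{\omega_\alpha}$. So $v_n=\partial^\alpha\pi_u(\sigma^ny)-\partial^\alpha\pi_u(\sigma^nx)$ satisfies
$$|v_{n+1}-B_u(\sigma^nx)v_n|\le C\omega_\alpha\big(d(\sigma^nx,\sigma^ny)\big)\le C\theta^{-|n|}\omega_\alpha\big(d(x,y)\big),$$
where the last step uses concavity. Now (13) gives $|v_0|\le C\omega_\alpha(d(x,y))$. ∎

### 4.3 Proof of Theorem C(a)

Put $\psi_u=g_u\circ\pi_u$ and $A_u=A\circ\pi_u$. By Lemma 3 and the chain rule:

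- both are $C^k$ as maps into $X$;
- their derivatives of order less than $k$ are bounded in $\mathrm{Lip}(d_\theta)$;
- the derivatives of $\psi_u$ of order $k$ are bounded in $C^\omega(d_\theta)$.

Take $Y=\mathrm{Lip}(\Sigma,d_{\sqrt\theta})$. The inequality $\|f\|_Y\le C\|f\|_X^{1/2}\|f\|_{\mathrm{Lip}(d_\theta)}^{1/2}$ shows that the derivatives of order less than $k$ are continuous into $Y$. By the fundamental theorem of calculus, $\psi_u$ and $A_u$ are $C^{k-1}$ into $Y$. Since $d_\theta\le d_{\sqrt\theta}$, the derivatives of $\psi_u$ of order $k$ are bounded in $X^\omega$.

Write $\mathfrak m_u=\mathfrak m_{\psi_u}$. By analyticity, $u\mapsto\mathfrak m_u\in W$ is $C^{k-1}$. We show that it is $C^k$. Fix a coordinate direction $e$ and a multi-index $\alpha$ with $|\alpha|=k-1$, and put
$$f_s=\frac{\partial^\alpha\psi_{u+se}-\partial^\alpha\psi_u}s=\int_0^1\partial_e\partial^\alpha\psi_{u+rse}\,dr .$$
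These functions belong to $Y$ and are bounded in $X^\omega$. They converge in $X$ to $\partial_e\partial^\alpha\psi_u$ as $s\to0$.

If $k=1$, then
$$\frac{\mathfrak m_{u+se}-\mathfrak m_u}s=\int_0^1R_{\psi_u+r(\psi_{u+se}-\psi_u)}\,f_s\,dr .$$
By Lemma 1, the integrand converges in $W$ to $R_{\psi_u}\partial_e\psi_u$, uniformly in $r$. The same lemma shows that this limit is continuous in $u$.

If $k\ge2$, the chain rule gives $\partial^\alpha\mathfrak m_u=R_{\psi_u}\partial^\alpha\psi_u+S_u$. The term $S_u$ involves only derivatives of $\psi_u$ of order at most $k-2$, so it is $C^1$ into $W$. The difference quotient of the first term is
$$\frac{R_{\psi_{u+se}}-R_{\psi_u}}s\,\partial^\alpha\psi_u+R_{\psi_{u+se}}f_s .$$
The first summand converges because $u\mapsto R_{\psi_u}\in L(Y,W)$ is $C^1$. The second converges by Lemma 1. For the same reasons, both limits are continuous in $u$. Thus $u\mapsto\mathfrak m_u\in W$ is $C^k$ in all cases.

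Finally, $\int A\,d\mu_u=\mathfrak m_u(A_u)$. Its derivatives of order $k-1$ are sums of terms $(\partial^{\alpha'}\mathfrak m_u)(\partial^\alpha A_u)$ with $|\alpha|+|\alpha'|=k-1$. If $|\alpha|<k-1$, both factors are $C^1$, into $Y^*$ and $Y$ respectively. If $|\alpha|=k-1$, the difference quotient of the term is
$$\frac{\mathfrak m_{u+se}-\mathfrak m_u}s(\partial^\alpha A_u)+\mathfrak m_{u+se}\Big(\frac{\partial^\alpha A_{u+se}-\partial^\alpha A_u}s\Big).$$
The $\mathfrak m_u$ are weakly continuous probability measures, and $A_u$ is $C^k$ into $X$. So this quotient converges to $(\partial_e\mathfrak m_u)(\partial^\alpha A_u)+\mathfrak m_u(\partial_e\partial^\alpha A_u)$, which is continuous in $u$. ∎

### 4.4 Proof of Theorem C(b)

For expanding maps, apply (a) to $g_u=-\log|\det DT_u|$.

For attractors, pass to the Grassmann bundle $\hat M$ of tangent subspaces of dimension $\dim E^+$. Put
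$$\hat T_u(x,E)=(T_ux,\,DT_u(x)E),\qquad\hat g_u(x,E)=-\log\big|\det DT_u(x)|_E\big| .$$
Both families are $C^{k,\omega}$. Let $\hat\pi_u=(\pi_u,E_u^+\circ\pi_u)$, where $E^+_u$ is the unstable bundle of $\Lambda_u$. Unstable bundles vary continuously under $C^1$ perturbations, so $\hat\pi_u$ satisfies (12) for $\hat T_u$.

Along $\hat\pi_0$, the derivative of $\hat T_0$ is block triangular. One diagonal block is $DT_0$. The other acts on $\mathrm{Hom}(E^+,E^-)$, where $E^-$ is the stable bundle, by
$$\Gamma\mapsto DT_0|_{E^-}\circ\Gamma\circ(DT_0|_{E^+})^{-1}.$$
Its iterates contract exponentially. Solving the linear equation one block at a time gives (i) and (ii) for $\hat T$.

Sections 4.2 and 4.3 therefore apply to $\hat T$, $\hat g$ and $\hat\pi$. They show that
$$u\mapsto\mathfrak m_{\hat g_u\circ\hat\pi_u}(A\circ\pi_u)=\int A\,d\mu_u$$
is $C^k$. ∎

## 5. Proof of Theorem D

We use the notation of (10) and (11). Define a bounded functional $\chi$ on $W_\gamma$ by
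$$\chi(f)=\int Af\,dx\quad\text{if }\gamma=\tfrac12,\qquad\chi(f)=f(0)\quad\text{if }\gamma=1 .$$

### 5.1 Building blocks

Let $E(x)=3x$, with transfer operator $L_E$. On functions of mean zero put $R_E=\sum_{n\ge0}L_E^n$. Let $c_n(x)=\cos(2\pi3^nx)$, and let $N_j=2^j$ for $j\ge1$.

There are real trigonometric polynomials $f_j$ of mean zero such that
$$\|f_j\|_X\le2,\qquad\|f_j\|_Y\le C3^{N_j},\qquad\chi(R_Ef_j)\ge\tfrac12N_j^\gamma .\tag{14}$$

For $\gamma=1$, take $f_j=c_{N_j}$. Then $R_Ef_j=c_0+\dots+c_{N_j}$, whose value at $0$ is $N_j+1$.

For $\gamma=\frac12$, take
$$f_j=\operatorname{Im}\prod_{n=0}^{N_j-1}\Big(1+\frac{i\,c_n}{\sqrt{N_j}}\Big).$$
Then $|f_j|\le(1+1/N_j)^{N_j/2}<2$. The degree of $f_j$ is less than $3^{N_j}$, so Bernstein's inequality gives the bound in $Y$. By uniqueness of balanced ternary expansions, $f_j$ has mean zero, and $\int c_nf_j\,dx$ equals $1/(2\sqrt{N_j})$ for $n<N_j$ and $0$ for $n\geq N_j$. Hence
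$$\chi(R_Ef_j)=\sum_{n\ge0}\int c_nf_j\,dx=\tfrac12\sqrt{N_j}.$$

Let $a_j\ge0$ satisfy $\sum_j a_j\le3$; these coefficients are chosen in §5.3. Put
$$f=\sum_ja_jf_j,\qquad p_j=\sum_{i\le j}a_if_i,\qquad r_j=\sum_{i>j}a_i,\qquad V(x)=\int_0^xf .$$
Then $V$ is periodic and $C^1$. Also $\|f-p_j\|_X\le2r_j$ and $\|p_j\|_Y\le C3^{N_j}$.

### 5.2 The families

For each $k\ge1$ we construct a $C^{k+1}$ expanding family, which is $C^{k+1,\omega}$ if $f\in C^\omega$. Writing $(L_u-L_0)\rho_0=u^kq_u$, we also find $v_j\in Y$ and $c>0$ such that
$$\|q_u\|_Y\le\frac C{|u|},\qquad\|v_j\|_Y\le C3^{N_j},\qquad\|q_u-v_j\|_X\le C\big(r_j+|u|3^{N_j}\big),\tag{15}$$
$$\chi(R_0v_j)\ge c\sum_{i\le j}a_iN_i^\gamma .\tag{16}$$

**The case $k=1$.** For small $\varepsilon>0$, define a circle diffeomorphism $H$ by
$$H^{-1}(y)=\frac1b\int_0^y\frac{ds}{1-\varepsilon V(s)},\qquad b=\int_0^1\frac{ds}{1-\varepsilon V(s)} .$$
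It fixes $0$ and is $O(\varepsilon)$-close to the identity in $C^2$. It is $C^{2,\omega}$ if $f\in C^\omega$. Put $T=H^{-1}\circ E\circ H$ and $T_u=T+u$. These maps are expanding for small $\varepsilon$.

Let $\mathcal Hh=H'\cdot(h\circ H)$. Then $L_0=\mathcal HL_E\mathcal H^{-1}$, and
$$\rho_0=H'=b\,(1-\varepsilon V\circ H),\qquad\rho_0'=-b\varepsilon\,\mathcal Hf .$$
Since $L_u\rho_0=\rho_0(\cdot-u)$, we have
$$q_u=\frac{\rho_0(\cdot-u)-\rho_0}u=b\varepsilon\int_0^1(\mathcal Hf)(\cdot-su)\,ds .$$
So (15) holds with $v_j=b\varepsilon\,\mathcal Hp_j$.

For (16), note that $R_0\mathcal Hf_i=\mathcal HR_Ef_i$. If $\gamma=1$, then $\chi(\mathcal HR_Ef_i)=b(N_i+1)$. If $\gamma=\frac12$, apply (10) to the map $E$ with $t=3^{-N_i}$. This gives $\|R_Ef_i\|_{W_{1/2}}\le C\sqrt{N_i}$, with $C$ independent of $\varepsilon$. Since $\|A\circ H^{-1}-A\|_Y=O(\varepsilon)$, we get
$$\chi(\mathcal HR_Ef_i)=\int(A\circ H^{-1})\,R_Ef_i\,dy\ge\big(\tfrac12-C\varepsilon\big)\sqrt{N_i}.$$
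Thus (16) holds once $\varepsilon$ is fixed small enough.

**The case $k\ge2$.** For $\zeta\in C_c^\infty(\mathbb R)$ put
$$S_{n,\zeta}(u,x)=u^n\int V(x-us)\zeta(s)\,ds .$$
For $n\ge1$, integration by parts gives
$$\partial_xS_{n,\zeta}=S_{n-1,\zeta'},\qquad\partial_uS_{n,\zeta}=S_{n-1,\,(n-1)\zeta-s\zeta'} .$$
Each $S_{0,\zeta}$ is $C^1$, and is $C^{1,\omega}$ if $f\in C^\omega$. So $S_{k,\zeta}$ is $C^{k+1}$, and is $C^{k+1,\omega}$ if $f\in C^\omega$.

Fix $\zeta\ge0$ with $\int\zeta=1$. Put $\Phi_u(x)=x-S_{k,\zeta}(u,x)$ and $T_u=\Phi_u\circ E$. Then $T_0=E$, $\rho_0=1$ and $L_u1=(1/\Phi_u')\circ\Phi_u^{-1}$. Hence
$$q_u=\frac{f^u}{1-u^kf^u}\circ\Phi_u^{-1},\qquad\text{where } f^u(x)=\int f(x-us)\zeta(s)\,ds .$$
We have $\|f^u\|_Y\le C/|u|$ and $\|f^u-p_j\|_X\le2r_j+C|u|3^{N_j}$. Also $\Phi_u$ is $O(|u|^k)$-close to the identity in $C^1$. So (15) holds with $v_j=p_j$, and (16) follows from (14).

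**The basic lower bound.** Put $u_j=9^{-N_j}$. By (11),
$$u_j^{-k}(\rho_{u_j}-\rho_0)=R_0v_j+R_{u_j}(q_{u_j}-v_j)+(R_{u_j}-R_0)v_j .$$
Apply (10) with $t=u_j^2$, together with (15). The last two terms have norm at most $CN_j^\gamma(r_j+3^{-N_j})$ in $W_\gamma$. By (16), for large $j$,
$$\frac{\chi(\rho_{u_j})-\chi(\rho_0)}{u_j^k}\ \ge\ c\sum_{i\le j}a_iN_i^\gamma-CN_j^\gamma r_j-1 .\tag{17}$$

### 5.3 Choice of the coefficients

**Parts (a), (b) and (c).** Suppose $I_\gamma(\omega)=\infty$. Put $w_j=\omega(3^{-N_j})$ and
$$a_j=\min\{w_{j+1}-w_{j+2},\ N_j^{-\gamma}\}.$$
Then $\sum_j a_j\le\sum_{j\ge1}2^{-j/2}<3$, and $N_j^\gamma r_j$ is bounded.

We first check that $\sum_ja_jN_j^\gamma=\infty$. The part of $I_\gamma(\omega)$ over $[3^{-N_{j+1}},3^{-N_j}]$ is at most $CN_j^\gamma w_j$. Since $N_{j+1}=2N_j$, it follows that $\sum_jN_j^\gamma w_{j+1}=\infty$. Since $w_j\to0$,
$$\sum_jN_j^\gamma w_{j+1}=\sum_i(w_{i+1}-w_{i+2})\sum_{j\le i}N_j^\gamma\le C\sum_iN_i^\gamma(w_{i+1}-w_{i+2}).$$
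So the last series diverges. Replacing each of its terms by the minimum of that term and $1$ preserves divergence, and gives $\sum_ja_jN_j^\gamma$.

We next check that $f\in C^\omega$. Let $3^{-N_{j+1}}<t\le3^{-N_j}$. For the high frequencies,
$$\sum_{i\ge j}a_i\le w_{j+1}\le\omega(t).$$
For $i<j$ we have $t\le3^{-N_{i+1}}$, so concavity gives $w_{i+1}3^{N_{i+1}}\le\omega(t)/t$. Hence $a_i3^{N_i}t\le3^{-N_i}\omega(t)$. By (14),
$$|f(x+t)-f(x)|\le C\sum_{i<j}a_i3^{N_i}t+4\sum_{i\ge j}a_i\le C\omega(t).$$

The families are therefore $C^{k+1,\omega}$, and the right side of (17) tends to infinity. Taking $k=1$ proves (a) when $\gamma=\frac12$, and (b) when $\gamma=1$.

For (c), take $k\geq2$ and $\gamma=\frac12$. By (10) with $t=|u|$, (11) and (15),
$$\chi(\rho_u)-\chi(\rho_0)=O\big(|u|^k\sqrt{\log(1/|u|)}\big)=o(|u|^{k-1}).$$
If this function were $k$ times differentiable at $0$, Taylor's theorem would force it to be $O(|u|^k)$. That contradicts (17).

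**Part (d).** Take $k=1$ and $\gamma=\frac12$. Choose $j_1<j_2<\cdots$ growing so fast that
$$n!\,\delta(u_{j_n})\to0\qquad\text{and}\qquad\sqrt{N_{j_n}}/n!\to\infty .$$
Put $a_{j_n}=1/n!$, and $a_j=0$ for all other $j$. Then $r_{j_n}=o(1/n!)$. So at $j=j_n$ the right side of (17) is at least $(c-o(1))\sqrt{N_{j_n}}/n!$. Since $\log(1/u_j)=N_j\log9$, this proves (d). ∎

### 5.4 Attractors

All the maps constructed above can be taken arbitrarily $C^1$-close to $E$. On the solid torus $\mathbb R/\mathbb Z\times\{y\in\mathbb C:|y|<1\}$, consider
$$(x,y)\mapsto\Big(T_ux,\ \frac y{10}+\frac12e^{2\pi ix}\Big).$$
This family is as smooth as $T$ and is $C^1$-close to the degree-three Smale solenoid map. It therefore has a mixing hyperbolic attractor. Its SRB measure describes the time averages of Lebesgue-almost every point, so it projects to $\mu_u$. Taking the observable $\cos2\pi x$ shows that the condition $I_{1/2}(\omega)<\infty$ in Theorem C(b) is also necessary for attractors, at every order $k$.
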